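\documentclass[oneside]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\NTP}{\mathrm{NTP}_2}
\newcommand{\TP}{\mathrm{TP}_2}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Falg}{\mathbb{F}_p^{\mathrm{alg}}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Kummer extensions and valuations in fields with $\NTP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chernikov, Kaplan and Simon proved that an $\NTP$ field has finitely many Artin--Schreier extensions. We prove the counterpart for Kummer extensions of $\NTP$ fields containing $\Falg$. There can be infinitely many of a given degree, and we show that valuations are the only cause: for $n$ prime to $p$, there are finitely many definable valuations whose value groups determine $K^\times/(K^\times)^n$ up to a finite group. Hence such a field either has a non-trivial definable valuation or has finitely many solvable extensions of each degree. No rank, largeness or Henselianity is assumed. The proof combines a pattern produced by the Frobenius map with harmonic analysis on a group of divisors.
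\end{abstract}
\maketitle

\section{Introduction}

Shelah's class of $\NTP$ theories contains the simple and the NIP theories, and it contains many fields that are neither. Examples are bounded pseudo real closed and pseudo $p$-adically closed fields \cite{Mon}, and Henselian valued fields of equicharacteristic $0$ with an $\NTP$ residue field \cite{Che}. (A field is \emph{bounded} if it has finitely many separable extensions of each degree.) Much less is known about the restrictions that $\NTP$ places on an arbitrary field. The main one is the following.

\begin{fact}\label{fact:AS}\cite[Theorem 3.1]{CKS}
An $\NTP$ field of characteristic $p>0$ has finitely many Artin--Schreier extensions.
\end{fact}

What happens in degrees prime to $p$? Two different phenomena have to be allowed for.

\begin{example}\label{ex:two}
Let $n\geq2$ be prime to $p$.
\begin{enumerate}
\item Let $K$ be a non-principal ultraproduct of the fields $\Ff_{p^{i!}}$. It is simple, so it has no non-trivial definable valuation. The group $K^\times/(K^\times)^n$ has order $n$.
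\item Let $K=\Falg((t^\Gamma))$, where $\Gamma$ is a lexicographic sum of infinitely many copies of $\mathbb Z[1/p]$. This field is NIP \cite{AJ}, and $K^\times/(K^\times)^n\cong\Gamma/n\Gamma$ is infinite.
\end{enumerate}
\end{example}

We show that nothing else occurs, provided that the field has enough constants.

\begin{thm}\label{thm:A}
Let $K$ be an $\NTP$ field of characteristic $p>0$ which contains $\Ff_{p^r}$ for infinitely many primes $r$ (for instance, $K\supseteq\Falg$). Let $n$ be prime to $p$. Then there is a finite set $S$ of valuations of $K$, each definable in the field $K$, such that the natural map
\[
K^\times/(K^\times)^n\longrightarrow\prod_{v\in S}\Gamma_v/n\Gamma_v
\]
has finite kernel.
\end{thm}

Call $v$ \emph{unramified} in $L/K$ if every extension of $v$ to $L$ has value group $\Gamma_v$.

\begin{thm}\label{thm:B}
Let $K$ be as in Theorem \ref{thm:A}. For every $d$ there is a finite set $S$ of definable valuations of $K$ such that $K$ has only finitely many solvable Galois extensions of degree at most $d$ in which all $v\in S$ are unramified.

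In particular, either $K$ has a non-trivial definable valuation, or it has finitely many solvable Galois extensions of each degree.
\end{thm}

Earlier results of this kind need a rank, largeness or stability. Supersimple fields are bounded \cite{PP}, and so are large simple fields \cite{PW}. Infinite fields of finite dp-rank are algebraically closed, real closed or Henselian \cite{Joh}. In a strong field, $K^\times/(K^\times)^\ell$ is finite for almost all primes $\ell$ \cite[Section 4.1]{CKS}. Very recently, Conant, Freitag, Terry and Ye \cite{CFTY} proved that infinite stable fields of positive characteristic are separably closed. For $\NTP$ alone, the consequences of Fact \ref{fact:AS} for valued fields were developed in \cite{Kuh,Boi}, but we know of no earlier general restriction on Kummer extensions. Our assumption on constants holds in every infinite NIP field of characteristic $p$ \cite[Corollary 4.5]{KSW}. We have not been able to remove it in general.

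The first step uses an idea of \cite{CFTY}: a suitable power of the Frobenius map preserves classes modulo $n$-th powers. In a stable field, a generic element $x$ separates the constants $a$ by the classes of $x-a$, and nested finite fields then give the order property. We use orbits of coprime lengths instead, and conclude that in an $\NTP$ field no element separates the constants well. Most of the paper is devoted to showing that this forces valuations to exist. That statement belongs to the tradition of rigid elements \cite{AEJ} and commuting pairs \cite{BT}. Those theories derive one valuation from an exact condition on the classes of $x$ and $1-x$. We start from a mere bound and must tolerate an arbitrary finite error, so a different method is needed.

In Section \ref{sec:narrow} we derive the finiteness condition from $\NTP$. In Section \ref{sec:div} we turn it into a property of a measure on characters of a divisor group, and in Section \ref{sec:val} we extract the valuations. These two sections use no model theory. In Section \ref{sec:fields} we show that the valuations are definable, prove the two theorems and give some applications. The last section lists what remains open.

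\subsection*{Preliminaries}
Definable means definable with parameters. A field is $\NTP$ if its theory in the language of rings is. This holds for fields definable in $\NTP$ theories, and it passes to finite extensions.

\begin{defn}
A formula $\varphi(x;y)$ has $\TP$ if there are an array $(b_{i,j})_{i,j<\omega}$ and $h<\omega$ such that each row $\{\varphi(x;b_{i,j}):j<\omega\}$ is $h$-inconsistent, while $\{\varphi(x;b_{i,g(i)}):i<\omega\}$ is consistent for all $g:\omega\to\omega$. A theory is $\NTP$ if no formula has $\TP$.
\end{defn}

Throughout, $K$ is a field of characteristic $p$ containing $\Ff_{p^r}$ for infinitely many primes $r$. We put $k=K\cap\Falg$ and fix $n\geq2$ prime to $p$. The letter $F$ denotes a field with $k\subseteq F\subseteq K$.

We identify valuations with their rings and allow the trivial valuation. We write $\Oo_v,\mm_v,\Gamma_v,\kappa_v$ for the valuation ring, maximal ideal, value group and residue field. If $\Oo_v\subseteq\Oo_w$, then $w$ \emph{coarsens} $v$ and $v$ \emph{refines} $w$. The coarsenings of $v$ form a chain. We say that $x\equiv1$ at $v$ if $x\in1+\mm_v$; this passes to refinements of $v$. For a finite set $S$ of valuations, put $R_S=\bigcap_{v\in S}\Oo_v$ and $U_S=R_S^\times$.

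\begin{fact}\label{fact:approx}\cite[Lemma 3.2.6, Theorem 3.2.7]{EP}
Let $\pp_v=\mm_v\cap R_S$ for $v\in S$. Then $\Oo_v=(R_S)_{\pp_v}$. If the members of $S$ are pairwise incomparable, then the $\pp_v$ are the distinct maximal ideals of $R_S$, and $R_S\to\prod_{v\in S}\kappa_v$ is onto.
\end{fact}

We also use the following two observations.
\begin{itemize}
\item[(V1)] If $v$ coarsens no member of $S$, then $v(u)>0$ for some $u\in U_S$. This follows from prime avoidance in $R_{S\cup\{v\}}$.
\item[(V2)] Every valuation is trivial on $k$, so $v(x+\lambda y)=\min(v(x),v(y))$ for all but at most one $\lambda\in k^\times$. We call $\lambda$ \emph{general} if this holds for the finitely many valuations under consideration.
\end{itemize}

\section{A finiteness condition for power classes}\label{sec:narrow}

Fix $Q=p^e>1$ with $Q\equiv1\pmod n$, and let $\sigma(x)=x^Q$. Call a prime $r$ \emph{admissible} if $\Ff_{p^r}\subseteq K$ and $r\nmid e$. For each such $r$, choose $c_r\in\Ff_{p^r}\setminus\Ff_p$. Its $\sigma$-orbit $\Omega_r$ has exactly $r$ elements.

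\begin{defn}
Let $A$ be an abelian group of exponent dividing $n$, let $\chi:F^\times\to A$ be a homomorphism trivial on $k^\times$, and let $N\geq2$. We call $\chi$ \emph{$N$-narrow} if for every $x\in F\setminus k$ and every set $P$ of $N$ admissible primes there is $r\in P$ with
\[
|\{\chi(x-a):a\in\Omega_r\}|<N.
\]
\end{defn}

This property is preserved by restricting to a subfield and by passing to a quotient of $A$.

\begin{lem}\label{lem:narrow}
Suppose that the formula $\varphi_n(x;y,z)=\exists w\,(w\neq0\wedge x-y=zw^n)$ does not have $\TP$ in $K$. Then the quotient map $\chi:K^\times\to K^\times/k^\times(K^\times)^n$ is $N$-narrow for some $N$.
\end{lem}
\begin{proof}
Suppose that $x$ and $P$ witness the failure of $N$-narrowness. The map $\sigma$ is an automorphism of $k$. For $r\in P$, choose integers $j(r,1),\dots,j(r,N)$ such that the elements
\[
b_{r,i}=x-\sigma^{-j(r,i)}(c_r),\qquad i\leq N,
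\]
have distinct images under $\chi$. Then each row $\{\varphi_n(x';c_r,b_{r,i}):i\leq N\}$ is $2$-inconsistent.

Given $g:P\to\{1,\dots,N\}$, use the Chinese remainder theorem to find $j\geq0$ with $j\equiv j(r,g(r))\pmod r$ for all $r\in P$. Then
\[
\sigma^j(x)-c_r=\sigma^j(b_{r,g(r)})\in b_{r,g(r)}(K^\times)^n,
\]
because $n$ divides $Q^j-1$. So $\sigma^j(x)$ realizes the path $g$. If such arrays exist for all $N$, then $\varphi_n$ has $\TP$ by compactness.
\end{proof}

Fix $N$ until the end of Section \ref{sec:val}. Choose $N$ admissible primes, all at least $N$, and list the elements of their orbits as $a_1,\dots,a_m$. If $\chi$ is $N$-narrow, then
\begin{equation}\label{eq:coll}
\text{for every }x\in F\setminus k\text{ there are }i\neq j\text{ with }\chi(x-a_i)=\chi(x-a_j).
\end{equation}

We will need random vectors. Write $k$ as an increasing union of finite fields $k_i$, and fix a non-principal ultrafilter on the indices. For a finite-dimensional $k$-space $V$ with a basis, take the ultralimit of the uniform distributions on the $k_i$-spans of the basis. This is a finitely additive probability measure on all subsets of $V$, and proper subspaces have measure $0$. A linear surjection is defined over $k_i$ for all large $i$, so it carries this measure to the corresponding measure on the target. In particular the basis is irrelevant. The two coordinates of a random vector of $V\times V'$ are independent.

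For finite $A$ and a non-zero finite-dimensional $k$-subspace $V\subseteq F$, let $\nu_V$ be the distribution on $A$ of $\chi(u)$, where $u\in V$ is random.

\begin{lem}\label{lem:atoms}
If $\chi$ is $N$-narrow and $A$ is finite, then $\nu_V$ is supported on fewer than $N$ points.
\end{lem}
\begin{proof}
This is clear if $\dim V=1$, so let $\dim V\geq2$. Suppose that $\alpha_1,\dots,\alpha_N$ are distinct and have mass at least $\theta>0$. Let $(u,w)\in V^2$ be random. For distinct $a,b\in k$, the pair $(u-aw,u-bw)$ is again a random vector of $V^2$. So for fixed $i$ and $r$, the events $\chi(u-aw)=\alpha_i$ for $a\in\Omega_r$ are pairwise independent. By Chebyshev's inequality, the probability that none of them occurs is at most $1/(r\theta)$.

Let $P$ consist of $N$ admissible primes larger than $N^2/\theta$. With positive probability, $u$ and $w$ are linearly independent and every $\alpha_i$ occurs on every $\Omega_r$ with $r\in P$. Then $x=u/w$ contradicts narrowness.
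\end{proof}

\section{Power classes and divisors}\label{sec:div}

In this section $F$ is finitely generated over $k$, the group $A$ is finite, and $\chi:F^\times\to A$ is $N$-narrow. Thus $F$ is countable and its valuations have finite rank.

\subsection{The divisor group}
Let $\mathcal S$ be the commutative monoid of non-zero finite-dimensional $k$-subspaces of $F$, where $VW$ is the span of the products. To $V\in\mathcal S$ we attach the function
\[
[V](v)=\min\{v(x):x\in V\setminus\{0\}\}
\]
on the set of all valuations of $F$. Then $[VW]=[V]+[W]$ and $[V+W]=\min([V],[W])$. So the differences $[V]-[W]$ form a countable subgroup $G$ of $\prod_v\Gamma_v$, closed under pointwise $\min$ and $\max$. We order $G$ pointwise, and put $|D|=\max(D,-D)$ and $\dv x=[kx]$. Non-negative elements of $G$ are \emph{disjoint} if at each valuation at most one of them is non-zero. If $w$ coarsens $v$, then $D(w)$ is the image of $D(v)$ in $\Gamma_w$.

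This construction and the next lemma are classical; compare \cite[Appendix 4]{ZS}.

\begin{lem}\label{lem:cancel}
If $[V]=[W]$, then $VZ=WZ$ for some $Z\in\mathcal S$.
\end{lem}
\begin{proof}
Let $0\neq x\in W$. No valuation is positive on all of $x^{-1}V$. By Chevalley's extension theorem, $x^{-1}V$ therefore generates the unit ideal of the ring $k[x^{-1}V]$. Hence $x^d\in\sum_{i=1}^dV^ix^{d-i}$ for some $d$, and $Z_x=(V+kx)^{d-1}$ satisfies $xZ_x\subseteq VZ_x$. Let $Z$ be the product of the $Z_x$ over a basis of $W$ and of the analogous spaces for a basis of $V$.
\end{proof}

\subsection{A measure on characters}
Let $\widehat A$ and $\widehat G$ be the groups of unitary characters; $\widehat G$ is compact and metrizable. For $f\in\widehat A$ we write $f(x)$ for $f(\chi(x))$. A character $\xi\in\widehat G$ is a \emph{lift} of $f$ if $\xi(\dv x)=f(x)$ for all $x\in F^\times$.

Commutative semigroups are amenable \cite{Day}. So we may fix a mean $\mathbb M$ on the bounded functions on $\mathcal S$ with $\mathbb M_V\,\phi(VZ)=\mathbb M_V\,\phi(V)$ for all $Z\in\mathcal S$. Put $\widehat\nu_V(f)=\sum_\alpha\nu_V(\alpha)f(\alpha)$ and
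\[
\gamma_f([W]-[W'])=\mathbb M_V\,\widehat\nu_{VW}(f)\,\overline{\widehat\nu_{VW'}(f)}.
\]
The right side does not change when $W$ and $W'$ are multiplied by the same $Z$. By Lemma \ref{lem:cancel}, $\gamma_f$ is a well-defined function on $G$.

It is positive definite. Indeed, finitely many $D_i\in G$ can be written as $[W_i]-[Z]$ with a common $Z$, and then
\[
\sum_{i,j}t_i\bar t_j\gamma_f(D_i-D_j)=\mathbb M_V\Big|\sum_it_i\widehat\nu_{VW_i}(f)\Big|^2\geq0.
\]
By Bochner's theorem there is a positive Borel measure $\rho_f$ on $\widehat G$, of total mass $\gamma_f(0)\leq1$, with $\gamma_f(D)=\int\xi(D)\,d\rho_f(\xi)$.

Since $\widehat\nu_{xV}(f)=f(x)\widehat\nu_V(f)$, we have $\gamma_f(\dv x)=f(x)\gamma_f(0)$. This forces $\xi(\dv x)=f(x)$ for $\rho_f$-almost all $\xi$. As $F$ is countable,
\begin{equation}\label{eq:lift}
\rho_f\text{-almost every }\xi\text{ is a lift of }f.
\end{equation}
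Let $\rho$ and $\gamma$ be the averages of $\rho_f$ and $\gamma_f$ over $f\in\widehat A$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
\gamma([W]-[W'])=\mathbb M_V\sum_{\alpha\in A}\nu_{VW}(\alpha)\,\nu_{VW'}(\alpha).
\end{equation}
Put $\eta=1/(2mN)$ and $\delta=\eta^2/m^2$. These constants do not depend on $F$ or $A$.

\begin{lem}\label{lem:disjoint}
If $E_1,\dots,E_m\in G$ are disjoint, then $\sum_{i\neq j}\gamma(E_i-E_j)\geq\eta^2$.
\end{lem}
\begin{proof}
Choose $Z,W_1,\dots,W_m\in\mathcal S$ with $[W_i]=[Z]+\sum_{l\neq i}E_l$, and put $W^{(j)}=\sum_{i\neq j}W_i$. Evaluating at each valuation and using disjointness, we get $[W^{(j)}]=[Z]+E_j$.

Fix $V\in\mathcal S$, and let $(u_1,\dots,u_m)\in\prod_iVW_i$ be random. Put $u=\sum_ia_iu_i$ and $w=\sum_iu_i$. Then
\[
s_j=u-a_jw=\sum_{i\neq j}(a_i-a_j)u_i
\]
is a random vector of $VW^{(j)}$. By Lemma \ref{lem:atoms}, the probability that $\chi(s_j)$ has $\nu_{VW^{(j)}}$-mass less than $\eta$ is at most $N\eta=1/(2m)$. So we can choose the $u_i$ so that, for every $j$, the vector $s_j$ is non-zero and $\chi(s_j)$ has mass at least $\eta$.

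For this choice, $\chi(s_i)=\chi(s_j)$ for some $i\neq j$. If $u,w$ are linearly independent, this is \eqref{eq:coll} for $x=u/w$. Otherwise all the $s_j$ are proportional over $k$. Therefore
\[
\sum_{i\neq j}\sum_\alpha\nu_{VW^{(i)}}(\alpha)\,\nu_{VW^{(j)}}(\alpha)\geq\eta^2
\]
for every $V$. Now apply $\mathbb M$ and \eqref{eq:parseval}.
\end{proof}

For $E\geq0$, let $G_E=\{D\in G:|D|\leq lE\text{ for some }l\in\mathbb N\}$. This subgroup is generated by its non-negative elements. We call $\xi\in\widehat G$ \emph{active} on $E$ if it is non-trivial on $G_E$. This is an open condition on $\xi$.

\begin{prop}\label{prop:few}
There is an integer $J$ such that, for every finite disjoint family $\mathcal E$ in $G$,
\[
\rho\{\xi:\xi\text{ is active on fewer than }J\text{ members of }\mathcal E\}\geq\delta/2.
\]
\end{prop}
\begin{proof}
First let $E_1,\dots,E_m$ be disjoint. Enumerate the non-negative elements of $G_{E_i}$ as $D_{i,1},D_{i,2},\dots$, allowing repetitions. Put $D_i=\sum_{l\leq t}c_{i,l}D_{i,l}$, where the $c_{i,l}$ are independent and uniform in $\{0,\dots,t-1\}$. As $t\to\infty$, the expectation of $\xi(D_i)$ tends to $0$ if $\xi$ is active on $E_i$; otherwise it equals $1$. The $D_i$ are disjoint, so Lemma \ref{lem:disjoint} and dominated convergence give
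\[
\sum_{i\neq j}\rho\{\xi:\xi\text{ is active on neither }E_i\text{ nor }E_j\}\geq\eta^2.
\]
Hence the characters that are inactive on some $E_i$ have measure at least $\delta$.

Now distribute the members of $\mathcal E$ independently and uniformly into $m$ boxes, and let $E_i$ be the sum of the $i$-th box. If $\xi$ is active on at least $J$ members of $\mathcal E$, then it is inactive on some $E_i$ with probability at most $m(1-1/m)^J$. Choose $J$ so that this is at most $\delta/2$, and take expectations.
\end{proof}

\subsection{Supports}
For $\xi\in\widehat G$, let $I_\xi$ be the set of $E\geq0$ on which $\xi$ is not active. It is closed downwards. It is also closed under addition. Indeed, if $0\leq D\leq l(E+E')$, then $D_1=\min(D,lE)$ lies in $G_E$ and $D-D_1$ lies in $G_{E'}$. Define
\[
\supp\xi=\{v:E(v)=0\text{ for all }E\in I_\xi\}.
\]
This set is closed under coarsening. If $E\geq0$ is positive at a point of $\supp\xi$, then $\xi$ is active on $E$.

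\begin{lem}\label{lem:supp}
If $D\in G$ vanishes on $\supp\xi$, then $\xi(D)=1$.
\end{lem}
\begin{proof}
Suppose that $\xi(D)\neq1$. Then $|D|\notin I_\xi$, so for each $E\in I_\xi$ there is a valuation $v_E$ with $|D|(v_E)>E(v_E)$. Take an ultrafilter on the directed set $I_\xi$ containing all final segments. Let $\Oo_v$ consist of the elements of $F$ that lie in almost all $\Oo_{v_E}$.

The sign of an element of $G$ at a valuation depends only on which of finitely many elements of $F$ lie in the valuation ring. So $|D|(v)>E(v)$ for all $E\in I_\xi$. Coarsen $v$ by the convex subgroup generated by these $E(v)$. The result is a point of $\supp\xi$ at which $D$ does not vanish.
\end{proof}

\section{Finding the valuations}\label{sec:val}

We keep the assumptions of Section \ref{sec:div} until Theorem \ref{thm:alg}.

Let $S$ be a finite set of valuations of $F$. An \emph{$S$-branch} is a valuation that is non-trivial on $U_S$, while all its proper coarsenings are trivial on $U_S$. Since ranks are finite, every valuation that is non-trivial on $U_S$ refines an $S$-branch. We note three properties.
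\begin{itemize}
\item[(B1)] An $S$-branch coarsens no member of $S$ and no other $S$-branch.
\item[(B2)] If $v$ is an $S$-branch, then $v(U_S)$ is archimedean, since it lies in the smallest non-zero convex subgroup of $\Gamma_v$.
\item[(B3)] If $v\neq v'$ are $S$-branches, then $v(u)>0>v'(u)$ for some $u\in U_S$. Indeed, (B1) and (V1) give $u_1,u_2\in U_S$ with $v(u_1)>0=v'(u_1)$ and $v'(u_2)>0=v(u_2)$; take $u=u_1/u_2$.
\end{itemize}

Let $\Xi$ be the set of $f\in\widehat A$ that are trivial on $U_S$ for some finite $S$. It is a subgroup of $\widehat A$.

\begin{lem}\label{lem:branches}
For each $f\in\widehat A\setminus\Xi$ there is a finite set $S_f$ of valuations with the following property. If $S\supseteq S_f$ is finite and $\xi$ is a lift of $f$, then $\supp\xi$ contains infinitely many $S$-branches.
\end{lem}
\begin{proof}
Say that a non-empty finite set of pairwise incomparable valuations \emph{controls} $f$ if $f(x)=1$ whenever $x\equiv1$ at all its members. The trivial valuation alone controls $f$. To a controlling set attach the vector $(n_d,\dots,n_0)$, where $d$ is the transcendence degree of $F/k$ and $n_i$ is the number of members whose residue field has transcendence degree $i$. Let $S_f$ be a controlling set whose vector is lexicographically least.

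By Fact \ref{fact:approx}, the restriction of $f$ to $U_{S_f}$ is a product of characters $f_v$ of the groups $\kappa_v^\times$, for $v\in S_f$. As $f\notin\Xi$, we can fix $v\in S_f$ with $f_v\neq1$.

Suppose that $S\supseteq S_f$, that $\xi$ lifts $f$, and that the set $T$ of $S$-branches in $\supp\xi$ is finite. Then
\begin{equation}\label{eq:ST}
f(y)=1\text{ whenever }y\in U_S\text{ and }y\equiv1\text{ at all members of }T.
\end{equation}
Indeed, a point $w\in\supp\xi$ is either trivial on $U_S$ or refines a member of $T$. In both cases $w(y)=0$, so Lemma \ref{lem:supp} applies to $\dv y$.

Consider the members of $S\cup T$ that strictly refine $v$, and let $T_v$ be the set of coarsest ones among them. Let $z\in\kappa_v^\times$ satisfy $z\equiv1$ at the valuations that $T_v$ induces on $\kappa_v$. We claim that $f_v(z)=1$.

Apply Fact \ref{fact:approx} to $v$ together with the coarsest members of $S\cup T$ that are incomparable with $v$. This gives $y$ with residue $z$ at $v$, and with $y\equiv1$ at every member of $S\cup T$ incomparable with $v$. By the choice of $z$, also $y\equiv1$ at every member that strictly refines $v$. The remaining members coarsen $v$. They are not in $T$, by (B1), and $y$ is a unit for them. So $f(y)=1$ by \eqref{eq:ST}. Since $y\equiv1$ at the other members of $S_f$, we have $f(y)=f_v(z)$, and the claim follows.

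As $f_v\neq1$, the claim shows that $T_v\neq\emptyset$. It also shows that $(S_f\setminus\{v\})\cup T_v$ controls $f$. The residue fields of the members of $T_v$ have smaller transcendence degree than $\kappa_v$. This contradicts the choice of $S_f$.
\end{proof}

\begin{prop}\label{prop:fg}
There is a finite set $S'$ of valuations of $F$ with $|\chi(U_{S'})|\leq2/\delta$.
\end{prop}
\begin{proof}
Let $S$ be the union of the $S_f$ for $f\notin\Xi$, and enumerate $U_S$ as $u_1,u_2,\dots$. Given positive integers $t,h,j$, put
\[
g=\prod_{i\leq t}u_i^{h^i},\qquad z_i=u_i^{j}g\quad(i\leq t).
\]
For $\varepsilon\in\{\pm1\}^t$, let $E_\varepsilon=\max(0,\min_{i\leq t}\varepsilon_i\dv z_i)$. These elements form a disjoint family $\mathcal E(t,h,j)$.

Let $\xi$ be a lift of some $f\notin\Xi$. By Lemma \ref{lem:branches}, we can choose $J$ distinct $S$-branches in $\supp\xi$. For all large $t$, each of them is non-zero on some $u_i$ with $i\leq t$. By (B3), for all large $t$ any two of them also have opposite signs on some such $u_i$.

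Fix such a $t$. By (B2), for all large $h$ each of the chosen branches $v$ has $v(g)\neq0$. Fix such an $h$. For all large $j$, every $v(z_i)$ is non-zero, and it has the sign of $v(u_i)$ when $v(u_i)\neq0$. The $J$ branches then have distinct sign vectors $\varepsilon$, and each is a point where its $E_\varepsilon$ is positive. So $\xi$ is active on at least $J$ members of $\mathcal E(t,h,j)$.

Let $X(t,h,j)$ be the set of characters active on fewer than $J$ members of $\mathcal E(t,h,j)$. By \eqref{eq:lift} and three applications of the reverse Fatou lemma,
\[
\limsup_t\,\limsup_h\,\limsup_j\,\rho_f(X(t,h,j))=0\qquad\text{for all }f\notin\Xi.
\]
But $\rho(X(t,h,j))\geq\delta/2$ by Proposition \ref{prop:few}, and every $\rho_f$ has mass at most $1$. Hence $|\Xi|\geq(\delta/2)|\widehat A|$. Choose a finite $S'$ such that all $f\in\Xi$ are trivial on $U_{S'}$. Then $\chi(U_{S'})$ lies in the annihilator of $\Xi$, which has order at most $2/\delta$.
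\end{proof}

To pass from $F$ to $K$, we also need to bound the number of valuations.

\begin{lem}\label{lem:number}
Every finite set $S$ of valuations of $F$ has a subset $S'$ with $|S'|<m$ and $|\chi(U_{S'})|\leq n^m|\chi(U_S)|$.
\end{lem}
\begin{proof}
Discarding members that coarsen other members does not change $U_S$. So we may assume that the members of $S$ are pairwise incomparable.

Treat them one at a time. We maintain a current set, initially $S$, and a subgroup $H\leq A$, initially $\chi(U_S)$, which contains the image of the units of the current set. If $v$ can be deleted without violating this containment, delete it. Otherwise keep $v$, choose $x$ which is a unit at all other current valuations and has $\chi(x)\notin H$, and replace $H$ by $\langle H,\chi(x)\rangle$. It suffices to show that fewer than $m$ valuations are kept.

Suppose that $v_1,\dots,v_m$ are the first $m$ to be kept. Let $S_i$ and $H_i$ be the current set and subgroup when $v_i$ is reached, let $x_i$ be the chosen element, and put $H_{m+1}=\langle H_m,\chi(x_m)\rangle$. Each $S_i$ contains all of $v_1,\dots,v_m$. We have $v_i(x_i)\neq0$, and after inverting $x_i$ we may assume $v_i(x_i)>0$. For general $\lambda$, the element $1+\lambda x_i$ lies in $U_{S_i}$. Dividing $x_i$ by it, we may assume $x_i\in R:=R_S$. We still have $\chi(x_i)\in H_{i+1}\setminus H_i$.

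Put $\mathfrak a_i=R\cap x_i^2\Oo_{v_i}$. Its radical $\mathfrak q_i$ is a prime ideal with $x_i\in\mathfrak q_i\subseteq\pp_{v_i}$. For $i\neq j$ the element $x_i$ is a unit at $v_j$, so $\mathfrak q_i$ and $\mathfrak q_j$ are incomparable. The localizations of $R$ at its maximal ideals are valuation rings, so the $\mathfrak a_i$ are pairwise comaximal.

Fix $b\in k\setminus\{a_1,\dots,a_m\}$. Choose $z\in R$ with $z\equiv a_i+x_i\pmod{\mathfrak a_i}$ for all $i$, and with $z\equiv b$ modulo each maximal ideal containing no $\mathfrak a_i$. Then $v_i(z-a_i)=v_i(x_i)$, so $z\notin k$. If $w\in S_i\setminus\{v_i\}$, then $\mathfrak a_i\not\subseteq\pp_w$. So the residue of $z$ at $w$ is $b$ or some $a_j$ with $j\neq i$, and $w(z-a_i)=0$.

Thus $(z-a_i)/x_i\in U_{S_i}$, and $\chi(z-a_i)\in H_{i+1}\setminus H_i$. These $m$ classes are distinct, contradicting \eqref{eq:coll}.
\end{proof}

\begin{thm}\label{thm:alg}
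Let $\chi:K^\times\to A$ be $N$-narrow, where $A$ may be infinite. Then there is a set $S$ of fewer than $m$ valuations of $K$ with $|\chi(U_S)|\leq 2n^m/\delta$.
\end{thm}
\begin{proof}
Consider the directed set of pairs $(F,\pi)$, where $F\subseteq K$ is finitely generated over $k$ and $\pi$ is a finite quotient of $A$. For each pair, Proposition \ref{prop:fg} and Lemma \ref{lem:number} give $m-1$ valuations of $F$ whose common units have at most $2n^m/\delta$ images under $\pi\chi$. Here we pad with trivial valuations if necessary.

Take an ultrafilter containing all final segments. Let $\Oo_{v_i}$ consist of the elements of $K$ lying in the $i$-th valuation ring for almost all pairs, and let $S=\{v_1,\dots,v_{m-1}\}$. Finitely many elements of $U_S$ are common units for almost all pairs. Since $A$ has finite exponent, distinct elements of $A$ have distinct images under almost all $\pi$. The bound follows.
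\end{proof}

\section{Fields with $\NTP$}\label{sec:fields}

For a finite set $S$ of valuations of $K$, put
\[
Y_S=\{x\in K^\times:v(x)\in n\Gamma_v\text{ for all }v\in S\}.
\]

\begin{lem}\label{lem:Y}
$Y_S=U_S\cdot(K^\times)^n$.
\end{lem}
\begin{proof}
Let $x\in Y_S$. For $v\in S$, choose $y_v$ with $n\,v(y_v)=v(x)$. Put $u_v=y_v^n/x$ and $y'_v=y_v/(1+\lambda u_v)$, with $\lambda$ general. For $w\in S$,
\[
n\,w(y_v')-w(x)=w(u_v)-n\min(0,w(u_v))\geq0,
\]
with equality when $w=v$. By (V2), some $k$-linear combination $y$ of the $y'_v$ satisfies $w(y)=\min_vw(y_v')$ for all $w\in S$. Then $x/y^n\in U_S$. The other inclusion is clear.
\end{proof}

The next proof adapts the familiar use of $1+ax^n$ to define Henselian valuations; see for example \cite{Hong}.

\begin{lem}\label{lem:def}
If $Y_S$ is definable in the field $K$, then $Y_S=Y_{S'}$ for a finite set $S'$ of definable valuations.
\end{lem}
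\begin{proof}
Coarsen each $v\in S$ by the largest $n$-divisible convex subgroup of $\Gamma_v$. Then discard trivial valuations and those that coarsen other members. This does not change $Y_S$. Now the members of $S$ are pairwise incomparable, and no $\Gamma_v$ has a non-zero $n$-divisible convex subgroup. Hence
\begin{equation}\label{eq:small}
\text{for every }0<\beta\in\Gamma_v\text{ there is }\beta'\notin n\Gamma_v\text{ with }0<\beta'<n\beta.
\end{equation}
We show that each $v\in S$ is definable.

By (V1) there is $y\in U_{S\setminus\{v\}}$ with $v(y)>0$. By \eqref{eq:small} there is $b$ with $v(b)\notin n\Gamma_v$ and $0<v(b)<v(y^n)$. For general $\lambda$ and $\mu$, the element $a=b/(1+\lambda b)+\mu y^n$ lies in $U_{S\setminus\{v\}}$ and has $v(a)=v(b)$.

Let $X=\{x:v(ax^n)>0\}$, and fix $2|S|+1$ elements $\lambda\in k^\times$. For a given $x$, all but at most $|S|$ of them are general for the sum $1+\lambda ax^n$. For such $\lambda$ we have $1+\lambda ax^n\in Y_S$ if and only if $x\in X$. So $X$ is definable, by a majority vote over these $\lambda$.

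The definable ring $\{z:zX\subseteq X\}$ contains $\Oo_v$, so it is the ring of a coarsening $w$ of $v$. As $1\in X$ and $a^{-1}\notin X$, we have $w(a)>0$. Hence $w$ is incomparable with all members of $S\setminus\{v\}$.

We claim that $Y_{\{v\}}=Y_S\cdot(1+\mm_w)$. The inclusion $\supseteq$ is clear. For the other it suffices to treat $x$ with $v(x)=0$. By Fact \ref{fact:approx} there is $z\in U_{S\setminus\{v\}}$ with $x/z\in1+\mm_w$. Then $z\in U_S\subseteq Y_S$, which proves the claim. So $Y_{\{v\}}$ is definable.

For $c\in K^\times\setminus Y_{\{v\}}$, put $X_c=\{x:1+cx^n\in Y_{\{v\}}\}$. This set equals $\{x:v(cx^n)>0\}$. Therefore
\[
\Oo_v=\{z:zX_c\subseteq X_c\text{ for all }c\in K^\times\setminus Y_{\{v\}}\}.
\]
Indeed, the inclusion $\subseteq$ is clear. If $v(z)<0$, then \eqref{eq:small} gives such a $c$ with $0<v(c)<-n\,v(z)$, and then $1\in X_c$ but $z\notin X_c$.
\end{proof}

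\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:narrow} and Theorem \ref{thm:alg}, there is a finite $S$ such that $U_S$ has finite image in $K^\times/k^\times(K^\times)^n$. The group $k^\times$ is locally cyclic, so $k^\times/(k^\times)^n$ has order at most $n$. By Lemma \ref{lem:Y}, the kernel $Y_S/(K^\times)^n$ is finite. So $Y_S$ is a finite union of cosets of $(K^\times)^n$, and is definable. Now apply Lemma \ref{lem:def}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $L/K$ be finite and let $\ell$ be a prime. We first find a finite set $S(L,\ell)$ of definable valuations of $K$ with the following property: $L$ has only finitely many cyclic extensions of degree $\ell$ in which all valuations of $L$ above $S(L,\ell)$ are unramified.

For $\ell=p$ the empty set works, by Fact \ref{fact:AS}. For $\ell\neq p$, let $L'$ be obtained from $L$ by adjoining the $\ell$-th roots of unity. Apply Theorem \ref{thm:A} to $L'$ with $n=\ell$, obtaining $S'$. Let $S(L,\ell)$ consist of the restrictions to $K$ of the members of $S'$. They are definable, since $L'$ is interpretable in $K$.

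Let $M/L$ be a cyclic extension as above, and write $ML'=L'(a^{1/\ell})$. Above any $w\in S'$, the ramification index of $ML'/L$ equals that of $ML'/M$, which is less than $\ell$. So $w(a)\in\ell\Gamma_w$ for all $w\in S'$. This leaves finitely many possibilities for $ML'$, and hence for $M$.

Now put $\mathcal L_0=\{K\}$. Given a finite set $\mathcal L_i$, obtain the finite set $\mathcal L_{i+1}$ by adding all these extensions $M/L$, for $L\in\mathcal L_i$ and primes $\ell\leq d$. Let $S$ be the union of the $S(L,\ell)$ for $L\in\mathcal L_d$ and $\ell\leq d$. A solvable Galois extension of degree at most $d$ is a tower of at most $d$ cyclic steps of prime degree. If all $v\in S$ are unramified in it, then it belongs to $\mathcal L_d$.
\end{proof}

The following consequences do not mention valuations.

\begin{cor}
Let $K\supseteq\Falg$ be $\NTP$, and let $\ell\neq p$ be prime. Then the Galois group of the maximal $\ell$-extension of $K$ is topologically generated by finitely many abelian subgroups.
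\end{cor}
\begin{proof}
Take $S$ from Theorem \ref{thm:A} with $n=\ell$, and choose an inertia group above each $v\in S$. These groups are abelian, as $\ell\neq p$ \cite[Section 5.3]{EP}. If the Kummer character of $a\in K^\times$ vanishes on all of them, then $a\in Y_S$. So they generate a subgroup of finite index in the Frattini quotient. Adding finitely many procyclic subgroups gives a generating family.
\end{proof}

\begin{cor}\label{cor:trdeg}
An $\NTP$ field of finite transcendence degree over $\Falg$ has finitely many solvable Galois extensions of each degree.
\end{cor}
\begin{proof}
All value groups of such a field $K$ and of its finite extensions $L$ have finite rational rank. So Theorem \ref{thm:A} shows that $L^\times/(L^\times)^\ell$ is finite for $\ell\neq p$. The proof of Theorem \ref{thm:B} then works with every $S(L,\ell)$ empty.
\end{proof}

\begin{example}
Let $K$ be the fixed field, in the separable closure of $\Falg(t)$, of an $\ell$-Sylow subgroup of the absolute Galois group, where $\ell\neq p$. No finite extension of $K$ has an Artin--Schreier extension, so Fact \ref{fact:AS} does not apply. However, the $\ell$-th power classes of $\Falg(t)$ remain distinct in $K$. So $K$ has $\TP$ by Corollary \ref{cor:trdeg}.
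\end{example}

\begin{rem}
Theorem \ref{thm:A} contains the main step of the theorem of \cite{CFTY}. An infinite stable field of characteristic $p$ contains $\Falg$, has no non-trivial definable valuation, and has a connected multiplicative group. So $K^\times=(K^\times)^n$ for all $n$ prime to $p$.
\end{rem}

\section{Questions and further research directions}

\subsection{Fields with few constants}
The proof of Theorem \ref{thm:A} uses $\NTP$ only for the formula $\varphi_n$. It uses the constants in two ways: to get Frobenius orbits of coprime lengths, and to choose random vectors. Adjoining constants does not help directly, because only finite extensions are interpretable.

\begin{problem}
Does Theorem \ref{thm:A} hold for every $\NTP$ field of positive characteristic?
\end{problem}

\subsection{Non-solvable extensions}
Our argument depends on $\chi$ being a homomorphism, and so it reaches only solvable extensions.

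\begin{problem}
Can the word ``solvable'' be removed from Theorem \ref{thm:B}? In particular, is an $\NTP$ field containing $\Falg$ bounded if it has no non-trivial definable valuation?
\end{problem}

\end{document}
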